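\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb, enumitem}
\usepackage[breaklinks=true,colorlinks=true]{hyperref}

\newcommand \la{\lambda}
\newcommand \G{\Gamma}
\newcommand \bc{\mathbb{C}}
\newcommand \bz{\mathbb{Z}}
\newcommand \bp{\mathbb{P}}
\newcommand \CP{\mathbb{C}P}
\newcommand \mL{\mathcal{L}}
\newcommand \mO{\mathcal{O}}
\newcommand \mI{\mathcal{I}}
\newcommand \hT{\widehat{T}}
\newcommand \Gr{\operatorname{Gr}}
\newcommand \Sing{\operatorname{Sing}}
\newcommand \Ker{\operatorname{Ker}}
\newcommand \Span{\operatorname{Span}}
\newcommand \Aut{\operatorname{Aut}}
\newcommand \lct{\operatorname{lct}}
\newcommand \Div{\operatorname{div}}
\newcommand \id{\operatorname{id}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
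\newtheorem{remark}{Remark}

\begin{document}

\title[Einstein submanifolds of complex projective spaces]{Einstein complex submanifolds of projective spaces: a gap theorem and codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einstein complex submanifolds of complex projective spaces are conjectured to be domains of homogeneous submanifolds. This is known in codimension at most two. For submanifolds of dimension $n$, we prove the conjecture in codimension three and in every codimension up to $\frac14(n+6)$. We also prove it in arbitrary codimension when the Einstein constant is at least $\frac14(3n+2)$, that of $\CP^n$ being $n+1$. Completeness is not assumed.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

K\"ahler-Einstein metrics exist on large classes of projective manifolds, but very few of them are known to be induced by the Fubini-Study metric. The problem of finding all such metrics goes back to the work of Calabi \cite{Cal}. Every known example is a flag manifold with an equivariant embedding, as described in \cite{Tak}, and one expects the following (see \cite{LZ} for an account).

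\begin{conj*}
An Einstein complex submanifold of $\CP^N$ is a domain of a homogeneous submanifold.
\end{conj*}

Throughout the paper, submanifolds are complex and connected, but need not be complete, and all dimensions are complex. A submanifold is \emph{full} if it lies in no hyperplane. We scale the metric of $\CP^N$ so that its Einstein constant is $N+1$. The earlier results closest to ours are collected in the next theorem.

\begin{theorem}\label{th:known}
Let $M \subset \CP^N$ be an Einstein submanifold of dimension $n$, with Einstein constant $\la$.
  \begin{enumerate}[label=\emph{\arabic*.},ref=\arabic*]
    \item \label{it:curves}
    If $n=1$, then $M$ is a domain of a standard rational normal curve \cite{Cal}.

    \item
    If $N-n=1$ \cite{Smy,Che}, or $N-n=2$ \cite{Tsu}, or $M$ is a complete intersection \cite{Han}, then $M$ is a domain of a linear subspace or of a standard quadric.

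    \item
    The Conjecture holds for $N-n=3$ if the metric is rotation invariant \cite{Sal}.

    \item \label{it:hulin}
    The number $\la$ is rational, and $M$ extends to a complete, immersed Einstein submanifold \cite{Hul1}. If $M$ is compact, then $\la>0$ \cite{Hul2}.
  \end{enumerate}
\end{theorem}

As far as we know, no codimension greater than two has been settled without additional assumptions since Tsukada's paper of 1986.

One always has $\la \le n+1$. Our first result classifies the submanifolds for which $\la$ lies in, roughly, the top quarter of the interval $(0,n+1]$. It places no restriction on the codimension.

\begin{theorem}\label{th:gap}
Let $M \subset \CP^N$ be an Einstein submanifold of dimension $n$, with Einstein constant $\la \ge \frac14(3n+2)$. Then $M$ is congruent to a domain of one of the following:
  \begin{enumerate}[label=\emph{(\alph*)}]
    \item a linear subspace $\CP^n$, with $\la=n+1$;
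    \item the standard quadric $Q^n \subset \CP^{n+1}$, with $\la=n$;
    \item the Grassmannian $\Gr(2,5) \subset \CP^9$, with $(n,\la)=(6,5)$;
    \item the spinor variety $\mathrm{SO}(10)/\mathrm{U}(5) \subset \CP^{15}$, with $(n,\la)=(10,8)$.
  \end{enumerate}
\end{theorem}

So apart from linear subspaces and quadrics we have $\la \le \frac14(3n+2)$, and equality occurs in exactly two cases. Our second result concerns the codimension.

\begin{theorem}\label{th:codim}
Let $M \subset \CP^{n+p}$ be an Einstein submanifold of dimension $n$, and suppose that $p \le 3$ or $p \le \frac14(n+6)$. Then $M$ is congruent to a domain of one of the following, with the standard embedding: a linear subspace, a quadric, the rational normal curve of degree $3$ or $4$, the Veronese surface in $\CP^5$, or the Grassmannian $\Gr(2,5) \subset \CP^9$.
\end{theorem}

We do not prove the Conjecture outside these ranges.

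The proof shares its starting point with the work of Kim, Nikolayevsky and Park on Einstein hypersurfaces of Damek-Ricci spaces \cite{KNP} (see also \cite{NP}). They use Gauss equation to write the Einstein condition as a quadratic identity for the shape operator, differentiate that identity, and combine the result with Codazzi equation. In several key cases this produces two incompatible estimates for a dimension. Here the quadratic identity is \eqref{eq:Gauss} below, and the dimension being estimated is the codimension $p$ of a full submanifold. Let $k=n+1-\la$ be an integer, $k \ge 2$. The derivatives of \eqref{eq:Gauss} give $p \ge k+1$. On the other hand, Codazzi equation and the geometry of lines on $M$ give $p \le k$ when $n>4k-2$.

Several tools are borrowed from elsewhere. All the derivatives of \eqref{eq:Gauss} are handled at once by Calabi's polarisation, and identities like the resulting equation \eqref{eq:kernel} already underlie \cite{Han} and \cite{Hul1}. Passing to the variety of lines through a point is the method by which Ionescu and Russo \cite{IR} proved Hartshorne's conjecture for manifolds defined by quadrics. We make no assumption on the equations of $M$.

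\section{Preliminaries}
\label{s:pre}

\subsection{Einstein condition}
\label{ss:Ein}

Let $\CP^N=\bp(V)$, where $V=\bc^{N+1}$ has the Hermitian product $\<\cdot,\cdot\>$. Let $M \subset \CP^N$ be an Einstein submanifold of dimension $n$. We will always assume that $M$ is full, and we denote
\begin{equation*}
  p=N-n, \qquad k=n+1-\la, \qquad L=\mO(1)_{|M}.
\end{equation*}
Relative to unitary frames, the second fundamental form of $M$ is given by $p$ complex symmetric matrices $S_\alpha$. Taking the trace in Gauss equation we get
\begin{equation}\label{eq:Gauss}
  \sum\nolimits_{\alpha=1}^p S_\alpha \overline{S}_\alpha = k \, \id .
\end{equation}
Hence $k \ge 0$, and $k=0$ only for domains of linear subspaces.

Let $z \mapsto Z(z) \in V$ be a holomorphic lift of a local parametrisation of $M$. For $x=[Z(z)]$ we set $\hT_x=\Span(Z,\partial_1Z,\dots,\partial_nZ)$ and $\G=Z \wedge \partial_1Z \wedge \dots \wedge \partial_nZ$. The \emph{Gauss map} $\gamma: M \to \bp(\Lambda^{n+1}V)$ sends $x$ to $[\G]$. The left-hand side of \eqref{eq:Gauss} is the metric induced by $\gamma$, so $\gamma$ is an immersion if $k>0$, and \eqref{eq:Gauss} can be written as
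\begin{equation*}
  \partial\overline{\partial} \log\|\G\|^2=k\,\partial\overline{\partial}\log\|Z\|^2.
\end{equation*}
This also follows directly from the formula $\det(g_{i\bar j})=\|\G\|^2\|Z\|^{-2(n+1)}$. After multiplying $\G$ by a nowhere zero holomorphic function we have $\|\G\|^2=\|Z\|^{2k}$. Equating the derivatives of all orders at a point we obtain, for $z$ and $z'$ close to that point,
\begin{equation}\label{eq:kernel}
  \<\G(z),\G(z')\>=\<Z(z),Z(z')\>^k .
\end{equation}

\begin{lemma}\label{l:compact}
Suppose $k$ is a positive integer. Then there is a linear isometric injection $U$ from the span of the vectors $Z(z)^{\otimes k}$ to $\Lambda^{n+1}V$ such that
\begin{equation}\label{eq:U}
  \gamma([Z])=[U(Z^{\otimes k})] \quad \text{for all } [Z] \in M .
\end{equation}
If, in addition, $\la>0$, then $M$ is a domain of a compact, embedded Einstein submanifold on which \eqref{eq:U} holds and whose anticanonical class is $\la L$.
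\end{lemma}
\begin{proof}
By \eqref{eq:kernel}, the families $\G(z)$ and $Z(z)^{\otimes k}$ have the same Gram matrices, which gives $U$. By analyticity, \eqref{eq:U} holds on $M$ and on every connected extension of $M$.

If $\la>0$, the complete extension from Theorem~\ref{th:known}\eqref{it:hulin} is compact by Myers' Theorem. Two of its local branches through the same point of $\CP^N$ have the same tangent space by \eqref{eq:U}. They are therefore graphs $Z=(1,z,f(z))$ over the same domain. Equation \eqref{eq:U} expresses the first derivatives of $f$ as holomorphic functions of $(z,f)$ which do not depend on the branch. So the branches coincide, and the image is an embedded submanifold. It is Fano, and hence its Picard group is isomorphic to its second integral cohomology group and has no torsion. The Einstein condition now gives $-K=\la L$.
\end{proof}

\begin{remark}\label{rem:aut}
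Suppose $M$ is compact and $\la>0$. By \cite{Mat}, the group $\Aut^0(M)$ is the complexification of the identity component of the isometry group; in particular, it is reductive. By the rigidity theorem of \cite{Cal}, holomorphic isometries of $M$ are induced by unitary transformations of $V$. So the subspace $V^* \subset H^0(M,L)$ is invariant under the projective action of $\Aut^0(M)$.

If $\Aut^0(M)$ is transitive, then $H^0(M,L)$ is irreducible by the Borel-Weil Theorem. In that case $V^*=H^0(M,L)$, the invariant Hermitian product is unique up to scale, and $M$ is congruent to the standard homogeneous embedding defined by $L$.
\end{remark}

\subsection{Projective varieties}
\label{ss:proj}

For an irreducible projective variety $Y$, let $I_2(Y)$ be the space of quadratic forms vanishing on $Y$. Let $\sigma_j(Y)$ be the closure of the union of the spans of $j$ points of $Y$. We will use the following facts.
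\begin{enumerate}[label=(P\arabic*),ref=P\arabic*]
  \item \label{it:BL}
  If $Y \subset \bp^{m+k}$ is smooth, of dimension $m$, then $H^i(\bp^{m+k},\bz) \to H^i(Y,\bz)$ is an isomorphism for $i \le m-k$ (the Barth-Larsen Theorem \cite{Lar}).

  \item \label{it:Zak}
  If, moreover, $Y$ is full and $m>2k-4$, then $\sigma_2(Y)=\bp^{m+k}$ \cite{Zak}.

  \item \label{it:Sato}
  A smooth variety of dimension $m$ swept out by linear subspaces of dimension greater than $\frac12 m$ is a projective bundle with linearly embedded fibres, possibly over a point \cite{Sat}.

  \item \label{it:sec}
  Let $W \subset \bp^N$ be full, irreducible and possibly singular. The dimension of $\sigma_j(W)$ equals that of the span of the tangent spaces at $j$ general points of $W$ (Terracini). If $\sigma_{j+1}(W) \ne \bp^N$, then $\dim\sigma_{j+1}(W) \ge \dim\sigma_j(W)+2$ (Palatini). If $W \subset \bp^5$ is a surface and $\sigma_2(W) \ne \bp^5$, then $W$ is a cone or is projectively equivalent to the Veronese surface (Severi). See \cite{Rus,Zak}.

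  \item \label{it:lct}
  For a nonempty, proper closed subscheme $B$ of a smooth variety $X$, the \emph{log canonical threshold} $\lct(X,B)$ is the infimum of $A(\nu)/\nu(\mI_B)$ over the divisorial valuations $\nu$ with $\nu(\mI_B)>0$. Here $A(\nu)>0$ is the log discrepancy. The number $\dim X-\lct(X,B)$ depends only on the scheme $B$, as it can be expressed through the dimensions of the jet schemes of $B$ \cite{Mus}.
\end{enumerate}

\subsection{Fano manifolds}
\label{ss:Fano}

The first Chern class of a Fano manifold of dimension $n$ is not divisible by any integer greater than $n+1$ \cite{KO}. Let $M \subset \bp^N$ be a compact submanifold of dimension $n$ with $-K_M=\la L$, where $\la=n+1-k$ is a positive integer.
\begin{enumerate}[label=(F\arabic*),ref=F\arabic*]
  \item \label{it:lines}
  If $\frac12(n+3) \le \la \le n$, then $M$ has Picard number one \cite{Wis}. For a general $x \in M$, the directions of the lines on $M$ through $x$ form a smooth, irreducible, full subvariety $\mL_x \subset \bp(T_xM)$ of dimension $\la-2$, that is, of codimension $k$ \cite{Hwa,IR}.

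  \item \label{it:dP}
  If $k=1$, then $M$ is a quadric \cite{KO}. If $k=2$ and $d=L^n$, then $h^0(L)=n+d-1$, and the possibilities with $d \ge 5$ are as follows \cite{FujT}. For $d=5$, the manifold $M$ is a linear section of $\Gr(2,5) \subset \bp^9$, with $2 \le n \le 6$. For $d \ge 6$, either $\Aut^0(M)$ is transitive, or $M$ is the blow-up of $\bp^3$ at a point, or $M$ is the blow-up of $\bp^2$ at one, two or three points in general position.

  \item \label{it:Muk}
  If $k=3$, $n=10$ and $h^0(L) \ge 15$, then $(M,L)$ is the spinor variety with the ample generator of its Picard group \cite{Muk}.
\end{enumerate}

\section{Proof of Theorem~\ref{th:gap}}
\label{s:gap}

We estimate the codimension from below in Section~\ref{ss:lower} and from above in Section~\ref{ss:upper}. The two estimates are compared in Section~\ref{ss:compare}.

\subsection{Lower bound}
\label{ss:lower}

This part of the argument is local.

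\begin{proposition}\label{p:lower}
Let $M$ be a full Einstein submanifold. If $k$ is an integer and $k \ge 2$, then $p \ge k+1$.
\end{proposition}
\begin{proof}
Let $W$ be the Zariski closure of $M$. It is a full, irreducible variety of dimension $w \ge n$. The domain of the map $U$ in Lemma~\ref{l:compact} has dimension $H_W(k)$, where $H_W$ is the Hilbert function of $W$. So $H_W(k) \le \binom{n+p+1}{n+1}$.

For a general hyperplane section $W'$ of $W$ we have $H_W(j)-H_W(j-1) \ge H_{W'}(j)$. After $w$ such sections we arrive at a finite set spanning $\bp^{N-w}$, whose Hilbert function is at least $N-w+1$ for all $j \ge 1$. Summation gives
\begin{equation*}
  H_W(k) \ge \binom{w+k}{w}+(N-w)\binom{w+k-1}{w}.
\end{equation*}
The right-hand side counts the monomials of degree $k$ in $x_0,\dots,x_N$ whose total degree in $x_{w+1},\dots,x_N$ is at most one. It is therefore nondecreasing in $w$, and so
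\begin{equation}\label{eq:count}
  \binom{n+k}{n}+p\binom{n+k-1}{n} \le \binom{n+p+1}{n+1}.
\end{equation}

We have $p \ge 1$, as $k \ne 0$. If $p=1$, the right-hand side of \eqref{eq:count} equals $n+2$, and the inequality fails for $k \ge 2$. Suppose $2 \le p \le k$. The left-hand side increases with $k$, so \eqref{eq:count} also holds with $k$ replaced by $p$. Dividing by $\binom{n+p}{n}$ we then get $1+\frac{p^2}{n+p} \le 1+\frac{p}{n+1}$. This is equivalent to $p \le 1$, a contradiction.
\end{proof}

\subsection{Upper bound}
\label{ss:upper}

We first compare $p$ with the number of quadrics containing $\mL_x$. The following lemma is essentially known (see \cite{HK,IR}), and we include a short proof.

\begin{lemma}\label{l:codazzi}
Let $M \subset \bp^{n+p}$ be a full, compact submanifold of dimension $n$ with $-K_M=(n+1-k)L$, where $k \ge 2$ is an integer and $n \ge 4k-2$. Then $p \le \dim I_2(\mL_x)$ for a general $x \in M$.
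\end{lemma}
\begin{proof}
We have $n \ge 6$, and so $n+1-k \ge \frac14(3n+2) \ge \frac12(n+3)$. Thus \eqref{it:lines} applies. The variety $\mL_x$ has codimension $k$ and dimension $n-1-k \ge 3k-3$, and so $\sigma_2(\mL_x)=\bp(T_xM)$ by \eqref{it:Zak}.

Consider a coordinate neighbourhood consisting of general points, on which the space $E(z)=\Span(Z,\partial_iZ,\partial_i\partial_jZ)$ has constant dimension. Let $\xi(z) \in V^*$ be a holomorphic section of its annihilator. Differentiating the equations $\xi(Z)=\xi(\partial_jZ)=0$ we see that $\partial_i\xi$ annihilates $\hT_x$. Differentiating $\xi(\partial_j\partial_lZ)=0$ we get
\begin{equation*}
  c_{ijl}:=\xi(\partial_i\partial_j\partial_lZ)=-(\partial_i\xi)(\partial_j\partial_lZ).
\end{equation*}
The tensor $c$ is totally symmetric; this is the form which Codazzi equation takes here. If $u$ is tangent to a line on $M$, then $\sum u^ju^l\partial_j\partial_lZ \in \hT_x$, and hence $c(\cdot,u,u)=0$. It follows that the cubic form $c$ vanishes on every line joining two points of $\mL_x$, and so $c=0$.

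Therefore $\partial_i\xi$ again annihilates $E(z)$, which means that the annihilator of $E(z)$ does not depend on $z$. As $M$ is full, this annihilator is zero. Now to every $\eta \in V^*$ annihilating $\hT_x$ we assign the quadratic form $u \mapsto \eta(\sum u^ju^l\partial_j\partial_lZ)$. This is an injective linear map from a space of dimension $p$ to $I_2(\mL_x)$.
\end{proof}

Next we bound the number of quadrics. Results of this kind for varieties of small codimension were obtained by Landsberg \cite{Lan} by local methods. We use a topological argument, which also controls the borderline case.

\begin{proposition}\label{p:quadrics}
Let $Y \subset \bp^{m+k}$ be a smooth, irreducible, full variety of dimension $m$, where $k \ge 2$ and $m \ge 3k-3$. If $\dim I_2(Y)>k$, then $(m,k)=(3,2)$ or $(m,k)=(6,3)$.
\end{proposition}
\begin{proof}
Denote $\beta=\lfloor\frac12(m-k)\rfloor$. We start with the following fact.

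\begin{lemma}\label{l:rank}
Every nonzero $Q \in I_2(Y)$ has rank at least $2\beta+3$.
\end{lemma}
\begin{proof}
We claim that for every linear subspace $\Pi$ of codimension $c \le \beta$, the scheme $Y \cap \Pi$ is integral, has codimension $c$ in $Y$, and spans $\Pi$. This is clear for $c=0$. Let $\Pi$ be the hyperplane $t=0$ in a subspace $\Pi'$ for which the claim holds. Then $Y \cap \Pi$ has pure codimension $c$ in $Y$, is Cohen-Macaulay, and has degree $\deg Y$. By \eqref{it:BL}, the degree of each of its components is a multiple of $\deg Y$. So it is irreducible and generically reduced, and hence integral. If a linear form $s$ on $\Pi'$ vanishes on $Y \cap \Pi$, then $s/t$ is a regular function on $Y \cap \Pi'$ and is therefore constant. As $Y \cap \Pi'$ spans $\Pi'$, the form $s$ is a multiple of $t$. This proves the claim.

If the rank of a quadratic form is at least $3$, restriction to a tangent hyperplane lowers it by two. So if $Q$ has rank at most $2\beta+2$, there is a subspace $\Pi$ of codimension at most $\beta$ on which $Q$ has rank $1$ or $2$. The integral scheme $Y \cap \Pi$ then lies in a hyperplane of $\Pi$, contrary to the claim.
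\end{proof}

For $Q \in I_2(Y)$ and $x \in Y$, the linear form $Q(x,\cdot)$ annihilates $\hT_xY$. In this way $Q$ defines a section of the twisted conormal bundle $N_Y^*(2)$, which has rank $k$. The zero scheme of this section is $Y \cap \Sing Q$, where $\Sing Q=\bp(\Ker Q)$.

As $\dim I_2(Y)>k$, for every $x \in Y$ there is a nonzero $Q \in I_2(Y)$ with $x \in \Sing Q$. Let $\rho$ be the rank of any such $Q$. Then
\begin{equation*}
  m-k \le \dim(Y \cap \Sing Q) \le \dim \Sing Q=m+k-\rho .
\end{equation*}
Together with Lemma~\ref{l:rank} this gives $2\beta+3 \le \rho \le 2k$. If $m \ge 3k-2$, then $\beta \ge k-1$, which is impossible. Hence
\begin{equation*}
  m=3k-3, \qquad \beta=k-2, \qquad \rho \in \{2k-1,2k\}.
\end{equation*}

It remains to show that $k \le 3$. Let $Y^\circ \subset Y$ be the open set on which the bundle map $I_2(Y) \otimes \mO_Y \to N_Y^*(2)$ has maximal rank, and let $P \subset Y^\circ \times \bp(I_2(Y))$ be its projectivised kernel. The variety $P$ is smooth and irreducible, and its fibre over $[Q]$ is the scheme $Y^\circ \cap \Sing Q$. By generic smoothness, for a general $(x,[Q]) \in P$ this scheme is smooth at $x$. Its embedded tangent space there is $\bp(\hT_xY \cap \Ker Q)$.

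Differentiate $Q(x(t),x(t))=0$ twice along a curve on $Y$ through $x$. As $Q(x,\cdot)=0$, we find that $\hT_xY$ is $Q$-isotropic. So $\hT_xY \cap \Ker Q$ has codimension at most $\lfloor\frac12\rho\rfloor$ in $\hT_xY$, and
\begin{equation*}
  \dim(Y \cap \Sing Q) \ge m-\lfloor\tfrac12\rho\rfloor=m+k-\rho
\end{equation*}
for both values of $\rho$. Thus $\Sing Q \subset Y$, and $Y$ is swept out by linear subspaces of dimension at least $m-k=2k-3$.

If $k \ge 4$, then $2k-3>\frac12m$, and so $Y$ is a linear projective bundle by \eqref{it:Sato}. But $b_2(Y)=1$ by \eqref{it:BL}. Hence $Y$ is a linear subspace, which contradicts the fact that it is full.
\end{proof}

\subsection{Comparing the bounds}
\label{ss:compare}

Suppose $\la \ge \frac14(3n+2)$. By Theorem~\ref{th:known}\eqref{it:hulin}, we can write $\la=a/b$ with coprime positive integers $a$ and $b$, and the complete extension of $M$ is a compact Fano manifold. Its second integral cohomology group has no torsion, so $b\,c_1=a\,c_1(L)$, and $c_1$ is divisible by $a$. Then $a \le n+1<2\la$, and so $b=1$.

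Thus $k$ is an integer, and $n \ge 4k-2$. If $k=0$, then $M$ is a domain of a linear subspace. Otherwise, by Lemma~\ref{l:compact}, we can assume that $M$ is compact and embedded, with $-K_M=\la L$. If $k=1$, then $M$ is a quadric by \eqref{it:dP}.

Let $k \ge 2$. By Proposition~\ref{p:lower} and Lemma~\ref{l:codazzi},
\begin{equation*}
  k+1 \le p \le \dim I_2(\mL_x).
\end{equation*}
We apply Proposition~\ref{p:quadrics} to $Y=\mL_x$, for which $m=n-1-k \ge 3k-3$, and obtain $(n,k)=(6,2)$ or $(n,k)=(10,3)$. In the first case $h^0(L) \ge n+p+1 \ge 10$, and $M$ is the Grassmannian $\Gr(2,5)$ by \eqref{it:dP}. In the second case $h^0(L) \ge 15$, and $M$ is the spinor variety by \eqref{it:Muk}.

The quadric, the Grassmannian and the spinor variety have transitive automorphism groups, so the embedding is standard by Remark~\ref{rem:aut}. This proves Theorem~\ref{th:gap}.

\section{Proof of Theorem~\ref{th:codim}}
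\label{s:codim}

Replacing $\CP^N$ by the span of $M$ does not increase $p$, so we continue to assume that $M$ is full. By Theorem~\ref{th:known}\eqref{it:curves} we can also assume that $n \ge 2$. In Section~\ref{ss:frac} we deal with the case when $k$ is not an integer, and in Section~\ref{ss:int}, with the case when it is.

\subsection{Special case}
\label{ss:frac}

Let $W$ again be the Zariski closure of $M$, and let $w=\dim W \ge n$.

\begin{lemma}\label{l:frac}
If $k \notin \bz$, then $\sigma_w(W) \ne \CP^N$ and $N \ge 3w-1$.
\end{lemma}
\begin{proof}
By Theorem~\ref{th:known}\eqref{it:hulin}, we have $k=a/b$ with coprime positive integers $a$ and $b \ge 2$. Let $X$ be a resolution of singularities of the Zariski closure of the graph of $\gamma$ in $\bp(V) \times \bp(\Lambda^{n+1}V)$, and let $\overline{X}$ be the conjugate variety. The Hermitian products on $V$ and on $\Lambda^{n+1}V$ define holomorphic sections $\phi$ and $\psi$ of two line bundles on $X \times \overline{X}$. Neither section vanishes at any point of the diagonal. So no component of their divisors is pulled back from a factor.

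Fix a point $o$ over the graph of $\gamma$. By \eqref{eq:kernel},
\begin{equation*}
  \left(\frac{\psi(x,y)\psi(o,o)}{\psi(x,o)\psi(o,y)}\right)^{b}
  =\left(\frac{\phi(x,y)\phi(o,o)}{\phi(x,o)\phi(o,y)}\right)^{a}
\end{equation*}
for all $x$ and $y$ over a small open piece of the graph. Such pairs are Zariski dense in $X \times \overline{X}$, so this is an identity of rational functions. It follows that $b \Div\psi=a\Div\phi$. Every component of $\Div\phi$ then has multiplicity divisible by $b$, and so $d\phi$ vanishes wherever $\phi$ does.

Taking the derivative in the second variable we obtain the following: if $y \in W$ is general and $x \in W$ is orthogonal to $y$, then $x$ is orthogonal to $\hT_yW$. Now let $y_1,\dots,y_w \in W$ be general. The $w$ hyperplanes $y_i^\perp$ have a common point $x \in W$, and so all the spaces $\hT_{y_i}W$ lie in the hyperplane $x^\perp$. By \eqref{it:sec}, we get $\sigma_w(W) \ne \CP^N$ and $N>\dim\sigma_w(W) \ge w+2(w-1)$.
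\end{proof}

So if $k \notin \bz$, then $p \ge 2n-1>\frac14(n+6)$. The assumption of Theorem~\ref{th:codim} gives $p \le 3$, and then $3w-1 \le n+3$ forces $n=w=2$ and $N=5$. The surface $W$ is not a cone, as $\gamma$ is an immersion. By Lemma~\ref{l:frac} and \eqref{it:sec}, it is projectively equivalent to the Veronese surface. Its metric is analytic and is Einstein on the open subset $M$, and hence everywhere. By Remark~\ref{rem:aut}, $W$ is the standard Veronese surface.

\subsection{General case}
\label{ss:int}

Let $k$ be an integer. If $k \le 1$, then Theorem~\ref{th:gap} applies, so we assume that $k \ge 2$. Then $k \le p-1$ by Proposition~\ref{p:lower}. If $p \le \frac14(n+6)$, this gives $\la \ge \frac14(3n+2)$, and Theorem~\ref{th:gap} applies again. The spinor variety does not occur, as it has $n=10$ and $p=5$.

We are left with the case $p=3$, $k=2$. Here $\la=n-1>0$, so by Lemma~\ref{l:compact} we can assume that $M$ is compact and embedded. As $h^0(L) \ge n+4$, we have $d \ge 5$ in \eqref{it:dP}.

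First suppose that $d \ge 6$. If $\Aut^0(M)$ is transitive, Remark~\ref{rem:aut} gives $p=d-2 \ge 4$, a contradiction. The blow-ups of $\bp^3$ at one point and of $\bp^2$ at one or two points have non-reductive automorphism groups, and are excluded by the same remark.

The blow-up of $\bp^2$ at three points is toric, and $H^0(M,L)$ has a basis of seven monomials corresponding to the vertices and the centre of a hexagon. By Remark~\ref{rem:aut}, the six-dimensional subspace $V^*$ is spanned by some of them. It contains every vertex monomial, for otherwise it would have a base point. So in a toric chart, $M$ is projectively equivalent to the surface
\begin{equation*}
  [1:z_1:z_2:z_1^2z_2:z_1z_2^2:z_1^2z_2^2].
\end{equation*}
Its second fundamental form vanishes at the origin, which contradicts \eqref{eq:Gauss}.

Thus $d=5$, so that $V^*=H^0(M,L)$ and $M$ is projectively a linear section of $\Gr(2,5)$. In particular, $M$ is cut out by quadrics as a scheme. If $n=6$, we are done by Remark~\ref{rem:aut}. For $n=4$ and $n=5$, these sections are K-unstable and carry no K\"ahler-Einstein metric \cite{FujK}. For $n=2$ and $n=3$ they do carry such metrics, and we need a further consequence of \eqref{eq:kernel}.

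\begin{lemma}\label{l:plane}
For $y \in M$, denote $\Pi_y$ the projective plane $\bp(\hT_y^{\perp})$. There is a line $\ell \subset M \cap \Pi_y$ such that $\Pi_y \subset \bp(\hT_x)$ for all $x \in \ell$.
\end{lemma}
\begin{proof}
Choose unitary coordinates $x_0,\dots,x_N$ in which $y=[1:0:\dots:0]$ and $\Pi_y$ is given by $x_0=\dots=x_n=0$. Let $B$ be the scheme $M \cap \Pi_y$. On $M$, consider the rational functions $z_i=x_i/x_0$, $i=1,\dots,n$, and the form $\Omega=dz_1 \wedge \dots \wedge dz_n$.

The section $x_0^{n+1}\Omega$ of $K_M+(n+1)L$ is the Pl\"ucker coordinate of $\gamma$ in the direction of $\gamma(y)$. As the map $U$ in \eqref{eq:U} is isometric, the divisor of this section is $k\Div x_0$. Therefore
\begin{equation}\label{eq:divOmega}
  \Div\Omega=-\la\Div x_0 .
\end{equation}
In particular, the projection $[x_0:\dots:x_n]: M \dashrightarrow \bp^n$ is generically finite. Let $\nu$ be a divisorial valuation of $\bc(M)$ lying over the hyperplane $x_0=0$ of $\bp^n$, and let $e \ge 1$ be its ramification index. Then $\nu(z_i)=-e$ for all $i$, and so the number $\mu=\nu(\mI_B)$ satisfies $\nu(x_0)=\mu+e$.

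With $t=1/z_1$ and $u_i=z_i/z_1$ we have $\Omega=\pm t^{-n}\,\frac{dt}{t} \wedge du_2 \wedge \dots \wedge du_n$. So the order of $\Omega$ along the divisor defining $\nu$ is $-ne-1$. By \eqref{eq:divOmega}, the same order equals $A(\nu)-1-\la\nu(x_0)$. As $\la=n-1$, we obtain
\begin{equation*}
  A(\nu)=\la(\mu+e)-ne=\la\mu-e .
\end{equation*}
Hence $\mu>0$, so that $B$ is nonempty, and $\lct(M,B)<\la=n-1$.

If $B=\Pi_y$, any line in $\Pi_y$ has the required property. Otherwise, \eqref{it:lct} gives
\begin{equation*}
  \lct(\Pi_y,B)=\lct(M,B)-n+2<1 .
\end{equation*}
A reduced plane conic has log canonical threshold $1$, so no such conic contains $B$. But $B$ is cut out in $\Pi_y$ by a linear system of conics. All its members are double lines, and so it has only one member. Thus $B$ is a double line $2\ell$. Its tangent space at every point of $\ell$ is the whole plane $\Pi_y$, and the claim follows since $B \subset M$.
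\end{proof}

For the line $\ell$ in Lemma~\ref{l:plane}, the normal bundle $N_{\ell/M}$ has rank $n-1$ and degree $\la-2=n-3$, and it contains the subbundle $N_{\ell/\Pi_y} \cong \mO(1)$. For $n=2$ this is impossible.

For $n=3$ we get $N_{\ell/M} \cong \mO(1) \oplus \mO(-1)$. This bundle has only one subbundle isomorphic to $\mO(1)$, and so $\ell$ determines $\Pi_y$. As $h^0(N_{\ell/M})=2$, the family of such lines has dimension at most two. But the planes $\Pi_y$ form a family of dimension three, because $\gamma$ is an immersion. This contradiction finishes the proof of Theorem~\ref{th:codim}.

\end{document}
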